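\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\V}{\mathsf{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Syn}{\operatorname{Syn}}
\newcommand{\occ}{\operatorname{occ}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

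\begin{document}

\title[Sharp conditions for a continuum of semiring varieties]
{Sharp Conditions for a Continuum of Semiring Varieties in the Interval $[\V(S),\V(S^0)]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S^0$ be the result of adjoining a zero to an additively idempotent semiring $S$.
Gao, Ren and Zhao proved that $[\V(S),\V(S^0)]$ has cardinality $2^{\aleph_0}$ if $\V(S)$ contains
the $3$-element semiring $S_7$ and satisfies an infinite system of hypergraph identities.
We replace this system by an optimal condition: it suffices that $\V(S)\cap\V(S_7^0)$ is not one of
three explicit varieties, and each of the three is a genuine exception.
For finite semirings we obtain a dichotomy that needs no condition on this intersection.
If $S$ is finite, has a multiplicative identity and satisfies no identity $x+x^n\approx x$ with $n\geq2$,
then the interval is a singleton or has cardinality $2^{\aleph_0}$; the last hypothesis is again optimal.
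Finally, the possible cardinalities of the interval are exactly $1,2,3,\ldots,\aleph_0$ and $2^{\aleph_0}$,
and each is attained by a finite semiring whose variety contains $S_7$.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

An \emph{additively idempotent semiring}, or \emph{ai-semiring}, is an algebra $(S,+,\cdot)$ in which $+$ is a
semilattice operation and $\cdot$ is associative and distributes over $+$ on both sides.
It is ordered by putting $a\leq b$ when $a+b=b$. We write $\V(S)$ for the variety generated by $S$, and $S^0$ for
the extension of $S$ by a new element $0$ with $a+0=a$ and $a0=0a=0$. The signature contains no constants,
even when $S$ has a multiplicative identity. Our subject is the interval
\[
\I(S)=[\V(S),\V(S^0)]
\]
in the lattice of ai-semiring varieties.

A central example is $S_7=\{1,a,\infty\}$. Here $1$ is the multiplicative identity, $\infty$ is the multiplicative
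zero, $a^2=\infty$, and any two distinct elements have sum $\infty$. Jackson, Ren and Zhao~\cite{jrz} showed that
$S_7$ is nonfinitely based, and the same is now known for every finite ai-semiring whose variety contains
$S_7$~\cite{wyw,ys}. The cardinality of $\I(S_7)$ was asked for in \cite[Problem 7.4]{jrz}.
Gao, Ren and Zhao~\cite{grz} proved that it is $2^{\aleph_0}$, and raised the general question.

\begin{problem}[{\cite[Problem 1.3]{grz}}]\label{prob}
Given an ai-semiring $S$, determine the cardinality of $\I(S)$.
\end{problem}

Their main result \cite[Theorem 3.6]{grz} gives $|\I(S)|=2^{\aleph_0}$ whenever
$\V(S_7)\subseteq\V(S)\subseteq\mathcal V_k$ for some $k\geq3$. The variety $\mathcal V_k$ is defined by one
identity for each prime, read off from a $k$-uniform Kneser hypergraph. Intervals $\I(S)$ of the same size are
known for the $3$-element semiring $S_{53}$~\cite{yrg} and for flat semirings of mirror words~\cite{wy}.
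Some small finite intervals are computed in \cite{wwy,yue}.

We call an interval \emph{large} if the power set of $\mathbb N$ order-embeds in it. A large interval has
cardinality $2^{\aleph_0}$ and contains a chain and an antichain of that cardinality.

Section~2 sets up a construction of semirings from languages, which takes the place of the Kneser hypergraphs.
In Section~3 we consider the subvarieties $\M$ and $\M^+$ of $\V(S_7^0)$ defined, respectively, by
\begin{align}
x^2y^2&\preceq x^2+x^2y^2z^2,\label{mu}\\
x^2y^2&\preceq x^2y+x^2y^2z^2,\label{muplus}
\end{align}
where $\bq\preceq\bu$ abbreviates $\bu\approx\bu+\bq$. Theorem~\ref{main} states that
\emph{$\I(S)$ is large for every ai-semiring $S$ with $S_7\in\V(S)$ and $\M\not\subseteq\V(S)$},
and that the only varieties between $\M$ and $\V(S_7^0)$ are $\M\subsetneq\M^+\subsetneq\V(S_7^0)$.
This contains \cite[Theorem 3.6]{grz}, and no weaker condition on $\V(S)\cap\V(S_7^0)$ suffices for the varieties
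containing $S_7$. It also solves Problem~\ref{prob} for all $S$ with $\V(S)\in\I(S_7)$.

In Section~4 we treat finite semirings, whose varieties may now contain $S_7^0$ or omit $S_7$. We prove that
\emph{$\I(S)$ is a singleton or large whenever $S$ is finite, has an identity element and satisfies no inequality
$x^n\preceq x$ with $n\geq2$}. We also prove that $\I(S)$ is large for every finite $S$ whose variety contains
$S_7$ but not $S_7^0$.

One might hope that the dichotomy holds for all finite $S$ with $S_7\in\V(S)$. Section~5 disproves this:
every nonzero countable cardinality occurs. It also shows that the inequalities $x^n\preceq x$ are exactly
the obstruction to the dichotomy above a given finite semiring with identity.

We turn to notation. Let $X$ be a countably infinite set of letters, and let $[n]=\{1,\ldots,n\}$.
A \emph{term} is a finite nonempty set of words from $X^+$, written as a sum. The terms form the free
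ai-semiring~\cite{kp}, and a \emph{substitution} is an endomorphism of it. Every identity is equivalent to finitely
many \emph{inequalities} $\bq\preceq\bu$ with $\bq$ a word and $\bu$ a term. We write $c(\bu)$ for the set of
letters of $\bu$, $|\bp|$ for the length of a word $\bp$, and $\occ(\Delta,\bp)$ for the total number of occurrences
in $\bp$ of letters from a set $\Delta$. A word is \emph{linear} if no letter occurs in it twice. Put
\begin{align*}
D_\bq(\bu)&=\{\bp\in\bu\mid c(\bp)\subseteq c(\bq)\},\\
\delta(\bu)&=\{\Delta\subseteq c(\bu)\mid \occ(\Delta,\bp)=1\text{ for all }\bp\in\bu\}.
\end{align*}
The following two criteria will be used throughout.

\begin{proposition}[{\cite[Proposition 1.5]{wrz}}]\label{zero}
The semiring $S^0$ satisfies $\bq\preceq\bu$ if and only if $D_\bq(\bu)\neq\emptyset$ and $S$ satisfies
$\bq\preceq D_\bq(\bu)$.
\end{proposition}

\begin{proposition}[{\cite[Proposition 5.5]{jrz}}]\label{s7}
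The semiring $S_7$ satisfies $\bq\preceq\bu$ if and only if $c(\bq)\subseteq c(\bu)$ and $\occ(\Delta,\bq)=1$
for every $\Delta\in\delta(\bu)$.
\end{proposition}

By Proposition~\ref{zero}, $A\in\V(S^0)$ implies $A^0\in\V(S^0)$, and $\V((A\times B)^0)=\V(A^0,B^0)$.
The two propositions also show that $S_7^0$ satisfies
\begin{equation}\label{laws}
xy\approx yx,\qquad x^2\approx x^3,\qquad x\preceq x^2,\qquad xy^2\preceq x+xy .
\end{equation}

\section{From languages to semirings}

As in \cite{grz}, we distinguish varieties above $\V(S)$ by identities of $S$.

\begin{lemma}\label{indep}
Let $N$ be a countably infinite set and $\W$ a variety. Suppose that for each $n\in N$ we have an inequality
$\tau_n$ of $S$ and a semiring $B_n\in\W$, and that $B_n$ satisfies $\tau_m$ if and only if $m\neq n$.
Then $[\V(S),\V(S)\vee\W]$ is large.
\end{lemma}
\begin{proof}
For $Q\subseteq N$, the variety generated by $S$ and $\{B_n\mid n\in Q\}$ satisfies $\tau_m$ exactly when
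$m\notin Q$. This gives an order embedding of the power set of $N$.
\end{proof}

The $B_n$ will come from Pol\'ak's syntactic semirings~\cite{pol}. For $L\subseteq X^+$, let $\Syn(L)$ be the
quotient of the free ai-semiring by the congruence that identifies $\bs$ and $\bt$ when
$\bl\bs\br\subseteq L\Leftrightarrow\bl\bt\br\subseteq L$ for all $\bl,\br\in X^*$. Thus $\Syn(L)$ satisfies
$\bq\preceq\bu$ if and only if
\[
\bl\,\theta(\bu)\,\br\subseteq L\ \Longrightarrow\ \bl\,\theta(\bq)\,\br\subseteq L
\]
for all substitutions $\theta$ and all $\bl,\br\in X^*$. Given an ai-semiring $T$, call $L$ \emph{$T^0$-closed} if
a word $\bv$ lies in $L$ whenever $T$ satisfies $\bv\preceq\bt$ for some term $\bt\subseteq L$ with
$c(\bt)\subseteq c(\bv)$. In that case $\Syn(L)\in\V(T^0)$, by Proposition~\ref{zero}.

We say that $T$ \emph{preserves linearity} if, whenever $T$ satisfies $\bv\preceq\bt$, a letter that occurs exactly
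once in every word of $\bt$ occurs at most once in $\bv$. This holds if $S_7\in\V(T)$, by Proposition~\ref{s7}.
It also holds if $T$ has an identity element and satisfies no inequality $x^n\preceq x$ with $n\geq2$, as one sees by
assigning $1$ to the other letters.

Reserve letters $y_1,y_2,\ldots$ and $z_0,z_1,z_2,\ldots$; the given inequalities in the proofs below are assumed
not to contain them. For $n\geq3$ put
\[
\bw_n=z_1z_2\cdots z_{n^2}.
\]
For $K\subseteq[n^2]$, let $\bw_{n,K}$ be obtained from $\bw_n$ by changing $z_i$ to $y_i$ for every $i\notin K$.
With $n$ fixed, the letters $y_i,z_i$ with $i\in[n^2]$ are the \emph{markers}, and the \emph{weight} of a word $\bv$
is $\occ(\{y_1,\ldots,y_{n^2}\},\bv)$. We call $\bv$ \emph{$n$-admissible} if $\occ(\{y_i,z_i\},\bv)=1$ for all
$i\in[n^2]$ and its weight is either $0$ or at least $n^2-n$. For example, $\bw_n$ and the words $\bw_{n,K}$ with
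$|K|\leq n$ are $n$-admissible.

\begin{lemma}\label{adm}
Suppose that $T$ preserves linearity and satisfies $\bv\preceq\bt$, where all words of $\bt$ are $n$-admissible.
If $\bp\in D_\bv(\bt)$, then $\bv$ is $n$-admissible and contains the same markers as $\bp$.
\end{lemma}
\begin{proof}
Identifying $y_i$ with $z_i$ gives $\occ(\{y_i,z_i\},\bv)\leq1$, and $\bv$ contains whichever of $y_i,z_i$ occurs
in $\bp$.
\end{proof}

Two integers $m,n\geq3$ are \emph{distant} if $m\geq n^3$ or $n\geq m^3$.

\begin{lemma}\label{gap}
Let $m,n$ be distant, and let $d_1,\ldots,d_{m^2}$ be nonnegative integers. Suppose that, for every
$K\subseteq[m^2]$ with $|K|\leq m$, the sum $\sum_{j\notin K}d_j$ is $0$ or lies between $n^2-n$ and $n^2$.
Then at most one $d_j$ is nonzero.
\end{lemma}
\begin{proof}
Suppose that $J=\{j\mid d_j>0\}$ has at least two elements. Taking $K=\emptyset$ gives
$n^2-n\leq\sum d_j\leq n^2$. Taking $K=\{j\}$ then gives $d_j\leq n$ for all $j$. Hence $n^2-n\leq nm^2$, so
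$n<m^3$, and therefore $m\geq n^3>|J|$. We may thus take $K=J\setminus\{j\}$ with $j\in J$. This yields
$d_j\geq n^2-n>n$, a contradiction.
\end{proof}

\begin{lemma}\label{key}
Let $m,n$ be distant. Suppose that $T$ preserves linearity and satisfies $\bq\bw_m\preceq\bU$, where
$D_{\bq\bw_m}(\bU)\neq\emptyset$. Suppose also that, for each $K\subseteq[m^2]$ with $|K|\leq m$, some word of $\bU$
becomes a rearrangement of $\bw_{m,K}$ when the letters of $\bq$ are deleted.

If all words of $\bl\theta(\bU)\br$ are $n$-admissible, then so is every $\bv\in\bl\theta(\bq\bw_m)\br$.
If some such $\bv$ has weight $0$, then $\theta(y_j)$ contains a word of weight $0$ for all but at most one
$j\in[m^2]$.
\end{lemma}
\begin{proof}
For each letter $x$ of $\bq\bw_m$, choose a word of $\theta(x)$ that is used in forming $\bv$. Substituting these
in a word of $D_{\bq\bw_m}(\bU)$ shows that $D_\bv(\bl\theta(\bU)\br)\neq\emptyset$. So $\bv$ is $n$-admissible by
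Lemma~\ref{adm}. If $\bv$ has weight $0$, then so do $\bl$, $\br$ and the chosen words. Let $d_j$ be the least
weight of a word in $\theta(y_j)$. For $|K|\leq m$, the set $\bl\theta(\bU)\br$ then contains a word of weight
$\sum_{j\notin K}d_j$, and Lemma~\ref{gap} applies.
\end{proof}

\section{Continuum intervals above $\V(S_7)$}

We first classify the inequalities that separate $S_7$ from $S_7^0$.

\begin{lemma}\label{normal}
Suppose that $\bq\preceq\bu$ fails in $S_7^0$, and put $\bu_0=D_\bq(\bu)$.
\begin{enumerate}[$(1)$]
\item If $\bu_0=\emptyset$, then $\bq\preceq\bu$ implies an inequality $x^k\preceq\bg$ with $k\geq2$ and
$D_{x^k}(\bg)=\{x\}$.
\item If $\bu_0\neq\emptyset$, then it implies an inequality $\bff\preceq\bg$ such that some letter
$x\notin c(\bu_0)$ occurs at least twice in $\bff$, and $D_\bff(\bg)$ is a nonempty set of rearrangements of words
of $x\bu_0$.
\end{enumerate}
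\end{lemma}
\begin{proof}
(1) Send the letters of $\bq$ to $x^2$ and all others to $y$, and add $x$ to the right side.

(2) If there is a letter $x\in c(\bq)\setminus c(\bu_0)$, take $x\bq\preceq x\bu$. Otherwise
Propositions~\ref{zero} and~\ref{s7} give $\Delta\in\delta(\bu_0)$ with $\occ(\Delta,\bq)\geq2$. Take a new letter
$x$ and substitute $dx$ for each $d\in\Delta$.
\end{proof}

For a term $\bt$, let $R(\bt)$ be the set of words $\bv$ such that $S_7^0$ satisfies $\bv\preceq\bt$, and put
$R(\emptyset)=\emptyset$. This language is $S_7^0$-closed and uses only letters of $\bt$. We call $\bt$ \emph{thin}
if all words of $R(\bt)$ are linear.

Fix further letters $a_i,b_i$ and put $\Gamma_i=\{a_i,b_i\}$. Let $\Lambda_h$ be the set of words $\bv$ such that,
for every $i\in[h]$,
\[
\bv\text{ contains none of }b_1,\ldots,b_{i-1}\ \Longrightarrow\ \occ(\Gamma_i,\bv)=1 .
\]
This language is also $S_7^0$-closed. Indeed, let $S_7$ satisfy $\bv\preceq\bt$, where $\bt\subseteq\Lambda_h$ and
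$c(\bt)\subseteq c(\bv)$. If $\bv$ avoids $b_1,\ldots,b_{i-1}$, then so does $\bt$. Hence
$\Gamma_i\cap c(\bt)\in\delta(\bt)$ and $\occ(\Gamma_i,\bv)=1$.

Let $\bq\preceq\bu$ hold in $S_7$ and fail in $S_7^0$. We say that it has
\begin{itemize}
\item \emph{type I} if $D_\bq(\bu)$ is empty or thin;
\item \emph{type II} if $D_\bq(\bu)\neq\emptyset$ and, for some $h$, there is a substitution $\theta$ of words for
letters with $\theta(\bu)\subseteq\Lambda_h$ and $\theta(\bq)\notin\Lambda_h$.
\end{itemize}
Multiplying \eqref{mu} by $y$ and using \eqref{laws} gives \eqref{muplus}, so $\M\subseteq\M^+$.

\begin{proposition}\label{types}
Let $\bq\preceq\bu$ hold in $S_7$ and fail in $S_7^0$. If it has type I or II, then it fails in $\M$.
Otherwise it defines $\M$ or $\M^+$ within $\V(S_7^0)$.
\end{proposition}
\begin{proof}
Put $\bu_0=D_\bq(\bu)$. For type I, let $A=\Syn(R(\bu_0))$. No word of $R(\bu_0)$ contains a square, so $A$
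satisfies $x^2y^2\preceq x^2$. Hence $A^0\in\M$. Since $\bu_0\subseteq R(\bu_0)$ and $\bq\notin R(\bu_0)$, the
inequality fails in $A^0$.

An inequality of type II fails in some $\Syn(\Lambda_h)$. It is enough to show that this semiring satisfies
$x^2\preceq x^2z^2$, which implies \eqref{mu} by commutativity. Let $\bl\theta(x^2z^2)\br\subseteq\Lambda_h$, and
let $i\in[h]$ be such that $\bl\br$ avoids $b_1,\ldots,b_{i-1}$. Consider the words $\bl\bp^2\bs^2\br$ with
$\bp\in\theta(x)$ and $\bs\in\theta(z)$. Induction on $k\leq i$ shows that $\occ(\Gamma_k,\bl\br)=1$ and
$\occ(\Gamma_k,\bp\bs)=0$. Hence $\bl\theta(x^2)\br\subseteq\Lambda_h$.

Now suppose that the inequality has neither type. Put $\bt_1=\bu$. As long as $S_7$ satisfies $\bq\preceq\bt_i$ and
some $\Delta_i\in\delta(\bt_i)$ is not contained in $c(\bq)$, let $\bt_{i+1}$ consist of the words of $\bt_i$ that
avoid $\Delta_i\setminus c(\bq)$. These terms strictly decrease and contain $\bu_0$, so the process stops at some
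$\bt=\bt_h$.

\textbf{Case 1.} $\bq\preceq\bt$ fails in $S_7$. Then $h\geq2$. We claim that there is a set $\Delta_h$ with
$\occ(\Delta_h,\bp)=1$ for all $\bp\in\bt$ and $\occ(\Delta_h,\bq)\neq1$. If $c(\bq)\subseteq c(\bt)$, this is
Proposition~\ref{s7}. Otherwise take $\Delta_h=\{x,z\}$, where $x\in c(\bq)\setminus c(\bt)$ and $z$ is the unique
letter of $\Delta_{h-1}\cap c(\bq)$; note that $z$ occurs exactly once in each word of $\bt$.
With a new letter $e$, define
\[
\theta(x)=e\prod_{i:\,x\in\Delta_i}a_i\quad(x\in c(\bq)),\qquad
\theta(x)=e\prod_{i:\,x\in\Delta_i}b_i\quad(x\notin c(\bq)).
\]
Then $\occ(\Gamma_i,\theta(\bp))=\occ(\Delta_i,\bp)$ for every word $\bp$. For $\bp\in\bu$, the word $\theta(\bp)$
avoids $b_1,\ldots,b_{i-1}$ exactly when $\bp\in\bt_i$. Thus $\theta(\bu)\subseteq\Lambda_h$ and
$\theta(\bq)\notin\Lambda_h$. This means type II, so the case does not arise.

\textbf{Case 2.} $\bq\preceq\bt$ holds in $S_7$. Every member of $\delta(\bt)$ is then contained in $c(\bq)$, and so
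consists of a single letter, occurring exactly once in $\bq$ and in each word of $\bt$. Let $\bl$ be the product of
these letters, possibly empty, and put $Y=c(\bt)\setminus c(\bl)$. By Propositions~\ref{zero} and~\ref{s7},
\begin{equation}\label{fullword}
S_7^0\text{ satisfies }\bl\bg\preceq\bu\text{ for every word $\bg$ with }c(\bg)=Y .
\end{equation}
Since $\bu_0$ is not thin, $R(\bu_0)$ contains a nonlinear word. Each letter of $\bl$ occurs in it exactly once.
By \eqref{laws} we may write it as $\bl e^2\bff$, where $e$ is a letter, $\bff$ is a nonempty word and
$c(e\bff)\subseteq Y\cap c(\bu_0)$. Up to rearrangement, $\bq=\bl\bq'$ with $c(e\bff)\subseteq c(\bq')\subseteq Y$.
Fix a word $\bg$ with $c(\bg)=Y$. By \eqref{muplus} and \eqref{fullword}, $\M^+$ satisfies
\[
\bl e^2\bff^2\preceq\bl e^2\bff+\bl e^2\bff^2\bg^2\preceq\bu .
\]

Suppose that $c(\bu_0)=c(\bq)$. Every member of $\delta(\bu_0+\bl e^2\bff^2)$ consists of one letter of $\bl$, so
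$S_7^0$ satisfies $\bq\preceq\bu_0+\bl e^2\bff^2$. Hence $\bq\preceq\bu$ holds in $\M^+$. Conversely, take the
consequence of $\bq\preceq\bu$ given by Lemma~\ref{normal}(2). Send $x$ to $x^2y$, the other letters of its left
side to $x^2$, and all remaining letters to $x^2y^2z^2$. By \eqref{laws} this yields \eqref{muplus}.
So the inequality defines $\M^+$.

Suppose that $c(\bu_0)\neq c(\bq)$. By \eqref{laws}, \eqref{mu} and \eqref{fullword}, $\M$ satisfies
\[
\bq\preceq\bl(e\bff\bq')^2\preceq\bl(e\bff)^2+\bl(e\bff\bq'\bg)^2\preceq\bu .
\]
Conversely, send the letters of $\bu_0$ to $x^2$, the other letters of $\bq$ to $x^2y^2$, and all remaining letters
to $x^2y^2z^2$. Then $\bq\preceq\bu$ yields \eqref{mu}. So the inequality defines $\M$.
\end{proof}

We next show that a single inequality of either type produces a continuum.

\begin{proposition}\label{typeI}
If $S$ satisfies an inequality of type I, then $[\V(S),\V(S,S_7^0)]$ is large.
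\end{proposition}
\begin{proof}
Let $\bq\preceq\bu$ be the inequality. By Lemma~\ref{normal}(1) we may assume that $\bu_0=D_\bq(\bu)$ is nonempty
and thin. Put $R=R(\bu_0)$, and take $\bff\preceq\bg$ and $x$ from Lemma~\ref{normal}(2). Let $N$ be an infinite
set of pairwise distant integers, all at least $2|c(\bu_0)|+3$. For $n\in N$ put
\[
\bc_n=z_0\bw_n+\sum_{|K|\leq n}\bw_{n,K}.
\]
Obtain $\bg_n$ from $\bg$ by substituting $\bc_n$ for $x$. Obtain the word $\bff_n$ from $\bff$ by replacing the
first occurrence of $x$ by $z_0\bw_n$ and the others by $\bw_{n,\emptyset}$. Then $S$ satisfies
\[
\tau_n\colon\quad\bff_n\preceq\bg_n .
\]
Every letter of $\bc_n$ occurs in $\bff_n$. Hence $\bg_n'=D_{\bff_n}(\bg_n)$ is the result of substituting $\bc_n$
for $x$ in $D_\bff(\bg)$.

Let $L_n$ consist of all rearrangements of words in $\bc_nR$. Its words are linear and $n$-admissible.
To see that it is $S_7^0$-closed, let $S_7$ satisfy $\bv\preceq\bt$ with $\bt\subseteq L_n$ and
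$c(\bt)\subseteq c(\bv)$. By Lemma~\ref{adm}, all words of $\bt$ have the same markers, so they come from a single
word $\bp\in\bc_n$. Each letter of $\bp$ then occurs exactly once in $\bv$. Assigning $1$ to these letters shows that
the rest of $\bv$ lies in $R$. Thus $\bv\in L_n$.

It follows that $B_n=\Syn(L_n)^0$ lies in $\V(S_7^0)$. It fails $\tau_n$, because $\bg'_n\subseteq L_n$ while
$\bff_n$ contains both $y_1$ and $z_1$. To prove that it satisfies $\tau_m$ for $m\in N\setminus\{n\}$, it suffices
to show that $\bl\theta(\bg'_m)\br\subseteq L_n$ is impossible.

Suppose that this inclusion holds, and choose words $\bv_j\in\theta(z_j)$ and $\bs_j\in\theta(y_j)$. Since $L_n$ is
closed under rearrangement, there is a word $\bl'$ such that, on putting
\[
\bv=\bl'\bv_1\cdots\bv_{m^2},\qquad
\bv_K=\bl'\prod_{j\in K}\bv_j\prod_{j\in[m^2]\setminus K}\bs_j ,
\]
we have $\bv_0\bv\in L_n$ and $\bv_K\in L_n$ for all $K\subseteq[m^2]$ with $|K|\leq m$. Comparing $\bv_\emptyset$
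with $\bv_{\{j\}}$ gives $\occ(\{y_i,z_i\},\bv_j)=\occ(\{y_i,z_i\},\bs_j)$ for all $i\in[n^2]$ and $j\in[m^2]$.
So $\occ(\{y_i,z_i\},\bv)=1$, and $\bv_0$ contains no marker.

Let $K_0$ be the set of $j\in[m^2]$ such that $\bv_j$ or $\bs_j$ contains a letter of $c(\bu_0)\cup\{z_0\}$.
As $\bv$ and $\bv_\emptyset$ are linear, $|K_0|\leq2|c(\bu_0)|+2<m$. Let $\pi$ delete all letters outside
$c(\bu_0)$. Then $\pi(\bv)=\pi(\bv_{K_0})$ and $\pi(\bv)\pi(\bv_0)$ both lie in $R$. If $\pi(\bv_0)$ were
nonempty, the last law in \eqref{laws} would put $\pi(\bv)\pi(\bv_0)^2$ in $R$, contrary to thinness.
Hence $\bv_0=z_0$, so $\bv$ has weight $0$ and does not contain $z_0$.

By Lemma~\ref{gap}, at most one $\bs_j$ has positive weight. Add its index, if any, to $K_0$, and call the result
$K$. Then $\bv_K\in L_n$ has weight $0$ and does not contain $z_0$. But $L_n$ has no such word.
The proposition now follows from Lemma~\ref{indep}.
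\end{proof}

\begin{proposition}\label{typeII}
If $S$ satisfies an inequality of type II, then $[\V(S),\V(S,S_7^0)]$ is large.
\end{proposition}
\begin{proof}
After a substitution, we have an inequality $\bq\preceq\bu$ of both $S$ and $S_7$ with $D_\bq(\bu)\neq\emptyset$,
$\bu\subseteq\Lambda_h$ and $\bq\notin\Lambda_h$. Let $N$ be an infinite set of pairwise distant integers greater
than $h$. For $n\in N$, both semirings satisfy
\[
\tau_n\colon\quad\bq\bw_n\preceq\bU_n,\qquad\text{where }\bU_n=\bu\bw_n+\sum_{|K|\leq n}\bq\bw_{n,K}.
\]
Let $L_n$ be the set of $n$-admissible words that have positive weight or lie in $\Lambda_h$. It is $S_7^0$-closed,
by Lemma~\ref{adm} and the closedness of $\Lambda_h$. So $B_n=\Syn(L_n)\in\V(S_7^0)$. Since $\bU_n\subseteq L_n$ and
$\bq\bw_n\notin L_n$, this semiring fails $\tau_n$.

Let $m\in N\setminus\{n\}$ and $\bl\theta(\bU_m)\br\subseteq L_n$. Consider a word
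$\bv=\bl\bp\bv_1\cdots\bv_{m^2}\br$ with $\bp\in\theta(\bq)$ and $\bv_j\in\theta(z_j)$. We must show that
$\bv\in L_n$. By Lemma~\ref{key} it is $n$-admissible, so we may assume that it has weight $0$. The same lemma
gives words $\bs_j\in\theta(y_j)$ and a set $K_1$ with $|K_1|\leq1$ such that $\bs_j$ has weight $0$ for
$j\notin K_1$. Obtain $\bv_K$ from $\bv$ by replacing $\bv_j$ with $\bs_j$ for all $j\notin K$. If $K\supseteq K_1$
and $|K|\leq m$, then $\bv_K$ lies in $L_n$ and has weight $0$, so $\bv_K\in\Lambda_h$.

We now argue by induction on those $i\in[h]$ for which $\bv$ avoids $b_1,\ldots,b_{i-1}$. Suppose that
$K_i\supseteq K_1$, that $|K_i|\leq i$, and that $\bs_j$ avoids $b_1,\ldots,b_{i-1}$ for all $j\notin K_i$.
Then $\occ(\Gamma_i,\bv_K)=1$ for $K=K_i$ and for each $K=K_i\cup\{j\}$. Therefore
$\occ(\Gamma_i,\bs_j)=\occ(\Gamma_i,\bv_j)$ for all $j\notin K_i$, whence $\occ(\Gamma_i,\bv)=1$. Moreover, at most
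one $\bs_j$ with $j\notin K_i$ contains $b_i$, and adding its index to $K_i$ gives $K_{i+1}$.

Thus $\bv\in\Lambda_h$. So $B_n$ satisfies $\tau_m$, and Lemma~\ref{indep} applies.
\end{proof}

\begin{thm}\label{main}
Let $S$ be an ai-semiring with $S_7\in\V(S)$.
\begin{enumerate}[$(1)$]
\item If $\M\not\subseteq\V(S)$, then $\I(S)$ is large. Indeed, its subinterval $[\V(S),\V(S,S_7^0)]$ is large.
\item We have $S_7\in\M$, and $[\M,\V(S_7^0)]$ is the chain $\M\subsetneq\M^+\subsetneq\V(S_7^0)$.
\item Suppose that $S\in\V(S_7^0)$. Then $\I(S)$ has $1$, $2$ or $3$ elements when $\V(S)$ is $\V(S_7^0)$, $\M^+$
or $\M$, respectively, and it is large in all other cases.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Some inequality of $S$ fails in $\M$. It holds in $S_7$ and fails in $S_7^0$, so it has type I or II by
Proposition~\ref{types}. Apply Proposition~\ref{typeI} or~\ref{typeII}.

(2) Proposition~\ref{s7} gives $S_7\in\M$. By Proposition~\ref{types}, the interval contains no other varieties.
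The assignment $(x,y,z)=(1,a,0)$ refutes \eqref{muplus} in $S_7^0$. The subsemiring $\{0,1,\infty\}$ has idempotent
multiplication and so satisfies \eqref{muplus}, but $(x,y,z)=(1,\infty,0)$ refutes \eqref{mu} in it.

(3) Here $\V(S^0)=\V(S_7^0)$, so this follows from (1) and (2).
\end{proof}

\noindent\textbf{Remark.}
Theorem~\ref{main} contains \cite[Theorem 3.6]{grz}. Let $A$ be the $k$-uniform Kneser hypergraph semiring attached
to a prime $p$. By \cite[Proposition 3.1 and Lemma 3.5]{grz}, $A\in\V(S_7)$ and $A^0$ fails the defining identity of
$\mathcal V_k$ for $p$. Every square in $A$ is the greatest element, so $A^0\in\M$. Hence any \emph{one} of the
identities defining $\mathcal V_k$ already forces $\M\not\subseteq\V(S)$.

\section{A dichotomy for finite semirings}

For a finite semiring, the pigeonhole principle supplies inequalities to which Lemma~\ref{key} applies.
A related use of finiteness, in which a long linear word is absorbed by rearrangements of other linear words,
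occurs in the work of Wang, Yin and Wang~\cite{wyw} on the finite basis problem.

\begin{thm}\label{finite}
Let $S$ be an ai-semiring of finite order $k$ that preserves linearity. Then $\I(S)$ is large unless, for every
identity $\bu\approx\bv$ of $S$ and new letters $z_1,\ldots,z_k$, the semiring $S^0$ satisfies both
\[
\bu z_1\cdots z_k\approx\bv z_1\cdots z_k\quad\text{and}\quad z_1\cdots z_k\bu\approx z_1\cdots z_k\bv .
\]
\end{thm}
\begin{proof}
By left-right symmetry, suppose that $S$ satisfies $\bq\preceq\bu$ and $S^0$ fails
$\bq z_1\cdots z_k\preceq\bu z_1\cdots z_k$. We may assume that $\bu_0=D_\bq(\bu)$ is nonempty and that
\begin{equation}\label{pump}
\bq\bw_n\preceq\bu_0\bw_n\text{ fails in $S$ whenever }n\geq\max\{k,3\}.
\end{equation}
Indeed, if $\bu_0\neq\emptyset$, this follows from Proposition~\ref{zero} and the equalities
$S^k=S^{k+1}=\cdots$ between sets of products. If $\bu_0=\emptyset$, pass to the inequality of
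Lemma~\ref{normal}(1), for which \eqref{pump} holds because $S$ preserves linearity.

Identify all letters outside $c(\bq)$ with one letter $y$. Then $\bu=\bu_0+\bu_1$, where $\bu_1\neq\emptyset$ and
each word of $\bu_1$ contains $y$ at least once and at most $r$ times, say. For $K\subseteq[n^2]$, let $\bU_{n,K}$
be the sum of all words obtained from a word of $\bu_1$ by deleting $y$ and then inserting each letter of
$\bw_{n,K}$ once, in any position. Define
\[
\tau_n\colon\quad\bq\bw_n\preceq\bU_n,\qquad\text{where }\bU_n=\bu_0\bw_n+\sum_{|K|\leq n}\bU_{n,K}.
\]
Choose $\omega\geq1$ such that all $\omega$th powers in $S$ are idempotent, and put $d=\omega r$. Let $M$ be the
finite monoid $S^1\times(\mathbb Z/d\mathbb Z)^S$, where $S^1$ is $(S,\cdot)$ with an identity adjoined. Let $N$ be an
infinite set of pairwise distant integers, all at least $2|M|$.

\smallskip
\textbf{Claim.} \emph{For $n\in N$ and $j\in[n^2]$, the semiring $S$ satisfies}
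\begin{equation}\label{robust}
\bq\bw_n\preceq\bu_0\bw_n+\sum_{|K|\leq n,\ j\in K}\bU_{n,K}.
\end{equation}

Let $\varphi$ be an assignment in $S$. Put $g_i=(\varphi(z_i),\varepsilon_{\varphi(y_i)})\in M$, where the
$\varepsilon_s$ are the standard basis vectors. Any product in $M$ equals the product of a subsequence of fewer than
$|M|$ of its factors, since the factors between two equal partial products can be removed. Apply this to
$g_1\cdots g_{j-1}$ and to $g_{j+1}\cdots g_{n^2}$. We obtain $K\ni j$ with $|K|\leq n$ and
$\prod_{i\in K}g_i=g_1\cdots g_{n^2}$, the product being in increasing order.

The first coordinate gives $\prod_{i\in K}\varphi(z_i)=\varphi(\bw_n)$. The second shows that each element of $S$
occurs among the values $\varphi(y_i)$, $i\notin K$, a multiple of $d$ times. As $K\neq[n^2]$, these letters $y_i$
can be arranged into $d$ nonempty words of equal value, and hence into $r$ words with a common idempotent value
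$e$. By concatenating some of these, they can be arranged into any number $r'\in[r]$ of words of value $e$.

Given $\bp\in\bu_1$, put such words in place of its occurrences of $y$ and append $\prod_{i\in K}z_i$. The result is
a word of $\bU_{n,K}$ with value $\varphi'(\bp)\varphi(\bw_n)$, where $\varphi'(y)=e$ and $\varphi'$ agrees with
$\varphi$ elsewhere. So the right side of \eqref{robust} has value at least
$\varphi'(\bu)\varphi(\bw_n)\geq\varphi(\bq\bw_n)$. This proves the claim. In particular, $S$ satisfies $\tau_n$.

\smallskip
Fix $n\in N$. By \eqref{pump}, there is an assignment $\psi$ in $S^0$ that sends $y_1,\ldots,y_{n^2}$ to $0$, sends
all other letters into $S$, and has $\psi(\bq\bw_n)\not\leq b$, where $b=\psi(\bu_0\bw_n)$. Let
\[
L_n=\{\bv\in X^+\mid\bv\text{ is $n$-admissible and }\psi(\bv)\leq b\}.
\]
By Lemma~\ref{adm} and Proposition~\ref{zero}, $L_n$ is $S^0$-closed. So $B_n=\Syn(L_n)\in\V(S^0)$. It fails
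$\tau_n$, since $\bU_n\subseteq L_n$ and $\bq\bw_n\notin L_n$.

Let $m\in N\setminus\{n\}$, $\bl\theta(\bU_m)\br\subseteq L_n$ and $\bv\in\bl\theta(\bq\bw_m)\br$. By
Lemma~\ref{key}, $\bv$ is $n$-admissible. If its weight is positive, then $\psi(\bv)=0$ and $\bv\in L_n$. If its
weight is $0$, then $\psi\theta$ sends all letters of $\bq\bw_m$ into $S$. By Lemma~\ref{key}, there is $j\in[m^2]$
such that it also sends every $y_i$ with $i\in[m^2]\setminus\{j\}$ into $S$. The inequality \eqref{robust} for $m$
and $j$ does not involve $y_j$, so it applies to $\psi\theta$ and gives
\[
\psi(\bv)\leq\psi(\bl\theta(\bq\bw_m)\br)\leq\psi(\bl\theta(\bU_m)\br)\leq b .
\]
Again $\bv\in L_n$. Thus $B_n$ satisfies $\tau_m$, and Lemma~\ref{indep} completes the proof.
\end{proof}

An ai-semiring is \emph{weakly reductive} if for all $a\neq b$ there is $c$ with $ac\neq bc$ or $ca\neq cb$.
Every ai-semiring with an identity element is weakly reductive.

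\begin{corollary}\label{reductive}
Let $S$ be finite and preserve linearity. If $T^0\notin\V(S)$ for some weakly reductive $T\in\V(S)$, then $\I(S)$
is large.
\end{corollary}
\begin{proof}
The two sides of some identity of $S$ take values $a\neq b$ in $T^0$, which is weakly reductive and lies in
$\V(S^0)$. Let $k=|S|$. Applying weak reductivity $2k$ times gives $lar\neq lbr$, where $l$ and $r$ are possibly
empty products with $2k$ factors in total. One of them has at least $k$ factors, so one of the two identities in
Theorem~\ref{finite} fails in $T^0$, and hence in $S^0$.
\end{proof}

Taking $T=S$ gives the dichotomy.

\begin{corollary}\label{dichotomy}
Let $S$ be a finite ai-semiring. Suppose either that $S$ has an identity element and satisfies no inequality
$x^n\preceq x$ with $n\geq2$, or that $S$ is weakly reductive and $S_7\in\V(S)$. Then $\V(S)=\V(S^0)$ or $\I(S)$ is
large.
\end{corollary}

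\begin{corollary}\label{s70}
Let $S$ be finite or have an identity element. If $\V(S)$ contains $S_7$ but not $S_7^0$, then $\I(S)$ is large.
\end{corollary}
\begin{proof}
For finite $S$, take $T=S_7$ in Corollary~\ref{reductive}. If $S$ has an identity element, apply
Lemma~\ref{normal} to an inequality of $S$ that fails in $S_7^0$. In case (2) of that lemma, assign $1$ to all
letters of $\bff$ other than $x$. In both cases $S$ satisfies some $x^k\preceq\bg$ with $k\geq2$ and
$D_{x^k}(\bg)=\{x\}$. This has type I, so Proposition~\ref{typeI} applies.
\end{proof}

By Theorem~\ref{main}(3), Corollary~\ref{s70} does not extend to arbitrary $S$.

\section{Countable intervals}

We first show that the hypothesis on $x^n\preceq x$ in Corollary~\ref{dichotomy} is exact.

\begin{thm}\label{exact}
For a finite ai-semiring $T$ with an identity element, the following are equivalent.
\begin{enumerate}[$(1)$]
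\item $T$ satisfies no inequality $x^n\preceq x$ with $n\geq2$.
\item For every finite ai-semiring $S$ with an identity element and $T\in\V(S)$, the interval $\I(S)$ is a singleton
or large.
\end{enumerate}
\end{thm}
\begin{proof}
Corollary~\ref{dichotomy} shows that (1) implies (2). Suppose that $T$ satisfies $x^n\preceq x$ with $n\geq2$.
We construct $S$ with $|\I(S)|=2$. Replacing $T$ by its product with the subsemiring $\{1,\infty\}$ of $S_7$, we may
assume that every inequality $\bq\preceq\bu$ of $T$ has $c(\bq)\subseteq c(\bu)$.

Choose a positive multiple $\omega$ of $n-1$ such that all $\omega$th powers in $T$ are idempotent. Take a prime
$p\nmid\omega$ and a positive multiple $m$ of $\omega$ with $m\equiv1\pmod p$. Then $T^0$ satisfies
$x^{1+im}\preceq x$ for all $i\geq0$. Let $G$ be the cyclic group of order $p$ with a multiplicative zero $\infty$
adjoined, any two distinct elements having sum $\infty$. Write $\bar\bv$ for the vector of occurrence numbers of a
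word $\bv$ modulo $p$. Assignments in the group are linear functionals on these vectors. Hence $G$ satisfies
$\bq\preceq\bu$ exactly when $c(\bq)\subseteq c(\bu)$ and $\bar\bq$ lies in the affine span of
$\{\bar\bp\mid\bp\in\bu\}$.

Put $S=T^0\times G$ and $\W=\V(S^0)=\V(T^0,G^0)$. With $\be=(x^myx^m)^{pm}$, the inequality
\begin{equation}\label{rho}
x^m\preceq x^{pm}+\sum_{i=1}^p x^{im}\be
\end{equation}
holds in $S$ and fails in $G^0$. It suffices to show that every inequality $\bq\preceq\bu$ of $S$ that fails in $\W$
is equivalent to \eqref{rho} within $\W$.

Since $\bq\preceq\bu$ holds in $T^0$, the set $\bu_0=D_\bq(\bu)$ is nonempty and $c(\bu_0)=c(\bq)$. Since it fails in
$G^0$, there is a linear functional $\lambda$ with a constant value $\beta$ on $\bu_0$ and the value $\beta+1$ on
$\bq$. Send each letter $t$ of $\bq$ to $x^{m\lambda(t)}$, taking $\lambda(t)\in[p]$, and all other letters to $\be$.
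In $\W$, the word $\be$ is idempotent and commutes with $x^m$, and $x^{im}$ depends only on $i$ modulo $p$. So
multiplication by a suitable power of $x^m$ yields \eqref{rho}.

Conversely, choose $\bp\in\bu_0$ and put $\bs=\bq\bp^{p-1}$. In \eqref{rho}, substitute $\bs$ for $x$ and the product
of all words of $\bu$ for $y$, and multiply on the left by $\bp$. This gives
\[
\bp\bs^m\preceq\bp\bs^{pm}+\sum_{i=1}^p\bp\bs^{im}\be' ,
\]
where $\be'$ is the image of $\be$. Each word on the right is a product of words from $\bu+\bq$, and the number of
factors is $1$ modulo $m$. So it is below $\bu$ in $T^0$. The word $\bp\bs^{pm}$ has letter set $c(\bu_0)$ and
vector $\bar\bp$. The word $\bp\bs^{im}\be'$ has letter set $c(\bu)$ and vector $\bar\bp+i(\bar\bq-\bar\bp)$. So
these words are below $\bu$ in $G^0$ as well, and \eqref{rho} implies $\bp\bs^m\preceq\bu$ within $\W$.
Finally, $\bp\bs^m$ has the same letters and the same vector as $\bq$. Hence $\W$ satisfies
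$\bq\preceq\bu+\bp\bs^m$, and $\bq\preceq\bu$ follows.
\end{proof}

We next show that weak reductivity cannot be omitted from Corollary~\ref{dichotomy}. For the rest of this section,
words are taken up to rearrangement. Write $\bu\to\bt$ if some map from letters to letters sends $\bu$ into $\bt$.
Put
\[
\bP_j=x_0+x_0x_1+x_1x_2+\cdots+x_{2j}x_{2j+1}+x_{2j+1}\quad(j\geq0),\qquad\bP_\infty=x_0+x_0x_1 .
\]
Regard a term whose words have length at most two as a graph on its letters. The words of length two are its edges,
and the words of length one are its \emph{marked} vertices. Then $\bu\to\bP_0$ exactly when $\bu$ is a bipartite
graph. For such $\bu$, let $\ell(\bu)$ be the least $j$ such that a walk of length $2j+1$ joins two marked vertices,
or $\infty$ if there is none. If $j=\ell(\bu)$ is finite, then $\bP_j\to\bu$, and so $\delta(\bu)=\emptyset$ because
$\delta(\bP_j)=\emptyset$.

\begin{lemma}\label{paths}
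Let $0\leq k\leq\infty$.
\begin{enumerate}[$(1)$]
\item $\bu\to\bP_k$ if and only if $\bu\to\bP_0$ and $k\leq\ell(\bu)$.
\item There is a finite commutative ai-semiring $A_k$ that satisfies an inequality $\bq\preceq\bu$ with $|\bq|\geq3$
if and only if $\bu\not\to\bP_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Necessity holds because $\bP_k$ is bipartite and $\ell(\bP_k)=k$. For sufficiency, take a bipartition $P\cup Q$
of $\bu$. If $k=\infty$, we can choose it with all marked vertices in $P$, and send $P$ to $x_0$ and $Q$ to $x_1$.
If $k$ is finite, let $d(v)\leq\infty$ be the distance from $v$ to the set of marked vertices of $P$. Send $v\in P$
to $x_{\min\{d(v),2k\}}$ and $v\in Q$ to $x_{\min\{d(v),2k+1\}}$. This preserves edges and marks.

(2) In the free commutative ai-semiring on $c(\bP_k)$, consider the terms that are neither sums of letters nor
subsums of $\bP_k$. This set is closed under addition and multiplication by arbitrary terms. Collapsing it to one
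element gives a finite semiring $A_k$, in which that element is greatest and equals every product of three elements.
If $\bu\to\bP_k$, then $\bu$ takes a smaller value. Conversely, let $\bu$ take a smaller value. If $\bu$ is a sum of
letters, then $\bu\to\bP_k$. Otherwise $\bu$ is a graph, its value is a subsum of $\bP_k$, and each nonisolated
vertex is assigned a sum of letters. Choosing one letter from each such sum, and sending isolated vertices to $x_0$,
shows that $\bu\to\bP_k$.
\end{proof}

\begin{thm}\label{spectrum}
The cardinalities of the intervals $\I(S)$ are exactly the positive integers, $\aleph_0$ and $2^{\aleph_0}$.
Each is attained by a finite commutative ai-semiring $S$ with $S_7\in\V(S)$.
\end{thm}
\begin{proof}
The equational theories of the members of $\I(S)$ form a closed subset of the Cantor space of all sets of identities.
By the Cantor--Bendixson theorem, $\I(S)$ is countable or has cardinality $2^{\aleph_0}$. The latter occurs for $S_7$.

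Let $F$ be the semiring of all subsets of $\{a,b,a^2,ab,b^2\}$, under union and the commutative product in which
words of length at least three are discarded. It satisfies $\bq\preceq\bu$ exactly when $|\bq|\geq3$ or
$\bq\in\bu$. (For $|\bq|\leq2$, send the letters of $\bq$ injectively to $\{a\},\{b\}$ and all others to
$\emptyset$.) For $0\leq k\leq\infty$, put
\[
C_k=S_7^0\times F\times A_k^0\times A_0,\qquad\W=\V(S_7^0,F^0,A_0^0).
\]
If $\W$ satisfies $\bq\preceq\bu$ with $\bq\notin\bu$, then $|\bq|\geq3$, $D_\bq(\bu)\neq\emptyset$ and
$D_\bq(\bu)\not\to\bP_0$. By Lemma~\ref{paths}, every $A_i^0$ satisfies this inequality. Thus $A_i^0\in\W$ for all
$i$, and $\V(C_k^0)=\W$.

Say that $\bq\preceq\bu$, with $\bu_0=D_\bq(\bu)$, has \emph{rank} $j<\infty$ if
\[
|\bq|\geq3,\quad c(\bu_0)=c(\bq),\quad\bu\not\to\bP_0,\quad\bu_0\to\bP_0,\quad\ell(\bu_0)=j .
\]
An example is $(x_0\cdots x_{2j+1})^2\preceq\bP_j+y^3$. An inequality of rank $j$ holds in $S_7^0$, $F$ and $A_0$,
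and it holds in $A_i^0$ exactly when $j<i$. Conversely, let an inequality of $C_k$ fail in $\W$. The factors $F$,
$S_7^0$ and $A_0$ give the first three conditions. The inequality must fail in $A_0^0$, which gives the fourth, and
the factor $A_k^0$ gives $\ell(\bu_0)<k$. So the inequalities of $C_k$ that fail in $\W$ are exactly those of rank
less than $k$.

We claim that, within $\W$, an inequality $\bq\preceq\bu$ of rank $j$ implies every inequality $\bq'\preceq\bu'$ of
rank $j'\leq j$. Observe first that
\begin{equation}\label{sat}
\W\text{ satisfies }\bv\preceq\bt\quad\text{if }|\bv|\geq3,\ c(\bv)=c(\bt),\ \delta(\bt)=\emptyset
\text{ and }\bt\not\to\bP_0 .
\end{equation}
Put $\bu_0'=D_{\bq'}(\bu')$. We have $\bu_0\to\bP_{j'}\to\bu'_0$. Extend the composite map to a substitution $\theta$
by sending all other letters to a word of length at least three with letter set $c(\bu')$. By \eqref{sat}, $\W$
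satisfies $\theta(\bu)\preceq\bu'$ and $\bq'\preceq\bu'_0+\theta(\bq)$. Together with
$\theta(\bq)\preceq\theta(\bu)$, these prove the claim.

All inequalities of rank $j$ therefore define the same subvariety $\W_j$ of $\W$. The semirings $A_i^0$ show that
$\W\supsetneq\W_0\supsetneq\W_1\supsetneq\cdots$. For finite $k$, the interval $\I(C_k)$ consists of $\W$ and the
$\W_j$ with $j<k$, so it has $k+1$ elements. The interval $\I(C_\infty)$ consists of $\W$, all the $\W_j$ and their
intersection, so it is countably infinite.
\end{proof}

\section{Conclusion}

For an ai-semiring $S$ with $S_7\in\V(S)$, the interval $\I(S)$ can be countable only if $\V(S)\cap\V(S_7^0)$ is
$\M$, $\M^+$ or $\V(S_7^0)$, and all three cases occur. For a finite semiring with identity that satisfies no
inequality $x^n\preceq x$ with $n\geq2$, the cardinality is $1$ if $S^0\in\V(S)$ and $2^{\aleph_0}$ otherwise.
Theorem~\ref{spectrum} lists all possible answers to Problem~\ref{prob}.

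These results do not determine $|\I(S)|$ for every finite $S$. We have no criterion for semirings satisfying some
$x^n\preceq x$, nor for those whose zero extensions satisfy all the identities displayed in Theorem~\ref{finite}.
In particular, we do not know whether $|\I(S)|$ can be computed from the Cayley tables of $S$.

\end{document}
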